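\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Failure of critical scattering for defocusing semilinear\\
wave equations below the Strauss exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang, and Wei and Yang, conjectured that localized solutions of
$\p_t^2\phi-\Delta\phi+|\phi|^{p-1}\phi=0$ in $\R^{1+n}$ scatter in the critical
Sobolev space for all energy subcritical $p>1+\frac4n$. We disprove this
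conjecture for $n=2$ and $n=3$.

Let $p_s(n)$ be the Strauss exponent. For $n=3$ and every
$\frac73<p<p_s(3)$, and for $n=2$ and every $\frac{7+\sqrt{41}}4<p<p_s(2)$, we
construct data of finite conformal energy whose solution is exactly
self-similar in a forward light cone. Its critical norm grows at least like
$\sqrt{\log t}$. If $p$ is slightly below $p_s(n)$, the same growth occurs for
all small, smooth, compactly supported radial data with one nonvanishing moment.
The proofs use an expansion in powers of the advanced time
at null infinity, and characteristic weights in which
$t+|x|$ and $t-|x|$ carry different indices.
\end{abstract}

\noindent{\bf Keywords:} Defocusing wave equation, Scattering, Strauss exponent,
Self-similar solution, Characteristic weight

\smallskip
\noindent{\bf Mathematics Subject Classification:} 35L71, 35B40, 35C06

\tableofcontents

\section{Introduction}

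\subsection{Setting of the problem and statement of the main result}

We study real-valued solutions of the defocusing problem
\begin{equation}\label{NLW}
\begin{cases}
\p_t^2\phi-\Delta\phi+F(\phi)=0,\qquad F(\phi)=|\phi|^{p-1}\phi,\qquad
(t,x)\in(0,\infty)\times\R^n,\\
\phi(0,x)=\phi_0(x),\quad \p_t\phi(0,x)=\phi_1(x).
\end{cases}
\end{equation}
For energy subcritical $p$, data in $H^1\times L^2$ have a unique global
solution of finite energy \cite{GV1}. The norm of
$\dot H^{s_c}\times\dot H^{s_c-1}$, with $s_c=\frac n2-\frac2{p-1}$, is invariant
under the scaling of the equation. We say that $\phi$ \emph{scatters in the
critical space} if there is a free wave $\phi_+$ with data in this space and
\[
\lim_{t\to\infty}\big\|(\phi-\phi_+,\p_t\phi-\p_t\phi_+)(t)
\big\|_{\dot H^{s_c}\times\dot H^{s_c-1}}=0.
\]
In that case $\|\phi(t)\|_{\dot H^{s_c}}$ stays bounded as $t\to\infty$. The
classical class of data for this question consists of those with finite
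conformal energy
\[
\mathcal E=\int_{\R^n}(1+|x|^2)\big(|\nabla\phi_0|^2+|\phi_1|^2+|\phi_0|^{p+1}\big)\md x .
\]

When $p\ge1+\frac4{n-1}$, the conformal conservation law gives uniform bounds,
and Ginibre and Velo \cite{GV2} built a scattering theory on it. For $n\le6$ the
same method reaches some smaller powers, see \cite{GV2} and Hidano \cite{H1}.
Using $r$-weighted energy estimates, Yang \cite{Y} proved scattering in the
critical space for $n\ge3$ and
\begin{equation}\label{pY}
p_Y(n):=\frac{1+\sqrt{n^2+4n-4}}{n-1}<p<1+\frac4{n-2}.
\end{equation}
Wei and Yang \cite{WY} obtained the corresponding result for $n=2$ and
$\mathcal E<\infty$. In remarks following their main theorems, both papers
propose the following.

\smallskip
{\it Conjecture \cite{Y,WY}. For $1+\frac4n<p<1+\frac4{n-2}$, solutions of
\eqref{NLW} with data in the weighted energy class scatter in the critical space.}
\smallskip

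The weights in \cite{Y,WY} are at most $1+|x|^2$, so all data with
$\mathcal E<\infty$ are included. The exponent $1+\frac4n$ is the one above which
$s_c>0$. For such $p$, Hardy's inequality places these data in the critical space.

When the nonlinearity is $|\phi|^p$, a different exponent governs small data. This
is the Strauss exponent $p_s(n)$, the positive root of
\[
(n-1)p^2-(n+1)p-2=0 .
\]
It separates blowup from global existence, see John \cite{J}, Glassey \cite{G},
and Georgiev, Lindblad and Sogge \cite{GLS}. For $n=2,3$ and subconformal
$p>p_s(n)$, Hidano \cite{H2} constructed global solutions at the critical
regularity for small radial data. The inequality $1+\frac4n<p_s(n)$ holds
exactly for $n=2,3$, where
\[
3<p_s(2)=\frac{3+\sqrt{17}}2,\qquad \frac73<p_s(3)=1+\sqrt2 .
\]
Solutions of \eqref{NLW} do not blow up, and the positivity arguments used for
$|\phi|^p$ do not apply to it. We show that the Strauss exponent is nevertheless
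an obstruction to critical scattering. Put
\[
p_1(3)=\frac73,\qquad p_1(2)=\frac{7+\sqrt{41}}4\approx3.35 .
\]
For radial $f,g\in C_c^\infty(\R^n)$, let $\psi$ be the free wave with data
$(f,g)$, and define its radiation field and the moment $\fm$ by
\begin{equation}\label{moment}
\Psi_\infty(u)=\lim_{r\to\infty}r^{\frac{n-1}2}\psi(2u+r,r),\qquad
\fm(f,g)=\int_\R F\big(\Psi_\infty(u)\big)\md u .
\end{equation}

\begin{theorem}\label{main}
Let $n=2$ or $n=3$.
\begin{itemize}
\item[(i)] For every $p\in(p_1(n),p_s(n))$ there are radial data in
$H^1\times L^2$ with $\mathcal E<\infty$, and a constant $c>0$, such that
\begin{equation}\label{growth}
\|\phi(t)\|_{\dot H^{s_c}}\ge c\,(\log t)^{1/2}\qquad\text{for all large }t.
\end{equation}
\item[(ii)] There is $p_2(n)\in(p_1(n),p_s(n))$ with the following property. If
$p_2(n)<p<p_s(n)$, and $f,g\in C_c^\infty$ are radial with $\fm(f,g)\ne0$, then
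\eqref{growth} holds for the data $(\ve f,\ve g)$ whenever $\ve>0$ is small
enough. For $n=2$ and $p=p_s(2)$ the same is true with $(\log t)^{s_c/2}$ in
place of $(\log t)^{1/2}$.
\end{itemize}
None of these solutions scatters in the critical space. In particular, the
conjecture is false for $n=2$ and for $n=3$.
\end{theorem}

\begin{remark}
For $n=3$, part (i) covers every power between the conjectured threshold and the
Strauss exponent. To our knowledge, no solution of \eqref{NLW} with
$\mathcal E<\infty$ and unbounded critical norm was known for any $p>1+\frac4n$.
\end{remark}

\begin{remark}
The condition $\fm\ne0$ holds if $f=0$ and $0\not\equiv g\ge0$. Indeed, the
formulas of Poisson and Kirchhoff then give $0\not\equiv\Psi_\infty\ge0$.
\end{remark}

Theorem \ref{main} comes from a description of the solutions inside the light
cone. Here and below,
\begin{equation}\label{param}
\rho=\frac{n-1}2,\qquad \beta=\rho(p-1)-1,\qquad
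b=\frac2{p-1}-\rho=\frac12-s_c .
\end{equation}
These numbers satisfy
\begin{equation}\label{ident}
(p-1)b=1-\beta,\qquad 1-p\beta=(p-1)(b-\beta).
\end{equation}
The condition $p<p_s(n)$ is equivalent to $\beta<b$. For $p_1(n)<p<p_s(n)$ one
checks that
\begin{equation}\label{range}
\tfrac16<\beta<b<\min\{\tfrac12,2\beta\},\qquad
\sigma:=\min\{3\beta,1\}>\tfrac12 .
\end{equation}
The number $p_1(2)$ is the power at which $b=2\beta$. We use the notation
\[
r=|x|,\qquad u=\frac{t-r}2,\qquad v=\frac{t+r}2,\qquad \Phi=r^\rho\phi .
\]
For radial solutions, \eqref{NLW} becomes
\begin{equation}\label{null}
\p_u\p_v\Phi=-\cN(\Phi),\qquad
\cN(\Phi)=c_nr^{-2}\Phi+r^{-1-\beta}F(\Phi),\qquad r=v-u,
\end{equation}
where $c_3=0$ and $c_2=-\frac14$.

\begin{theorem}[Exactly self-similar interior]\label{thmA}
Let $n=2,3$ and $p_1(n)<p<p_s(n)$. There are a positive continuous function $h$
on $[0,1]$, a number $T>2$, and radial data with
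\begin{equation}\label{datadecay}
|\phi_0(x)|+(1+|x|)\big(|\nabla\phi_0(x)|+|\phi_1(x)|\big)\le C(1+|x|)^{-\rho-\sigma},
\end{equation}
such that the solution of \eqref{NLW} satisfies
\[
\phi(t,x)=\phi_*(t+T,x)\quad\text{for }t\ge0,\ |x|\le t+T-2,
\qquad\text{where}\quad \phi_*=u^{-b}v^{-\rho}h(u/v).
\]
\end{theorem}

\begin{theorem}[Small data near the Strauss exponent]\label{thmB}
Let $n=2,3$. There is $p_2(n)\in(p_1(n),p_s(n))$ with the following property.
Let $p_2(n)<p\le p_s(n)$, and let $f,g\in C_c^\infty$ be radial with
$\fm(f,g)\neq0$. For all small $\ve>0$, the solution with data $(\ve f,\ve g)$
satisfies
\begin{equation}\label{twosided}
C^{-1}\le t^{\rho}(t-|x|)^{b}\,\ell(t-|x|)\,|\phi(t,x)|\le C
\qquad\text{for}\quad C\le t-|x|\le t/C .
\end{equation}
Here $C=C(p,\ve,f,g)\ge2$. The function $\ell$ equals $1$ if $p<p_s(n)$, and
$\ell(s)=(\log s)^{\frac1{p-1}}$ if $p=p_s(n)$.
\end{theorem}

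\subsection{Proof of the main theorem}

We deduce Theorem \ref{main} from Theorems \ref{thmA} and \ref{thmB} and the
Hardy inequality of Lemma \ref{hardy}. That lemma applies because
$0<s_c<\frac12$.

\paragraph{Case I: the data of Theorem \ref{thmA}.}
By \eqref{range} we have $2(\rho+\sigma)>n$ and
$(p-1)(\rho+\sigma)>(p-1)(\rho+b)=2$. Hence \eqref{datadecay} gives
$(\phi_0,\phi_1)\in H^1\times L^2$ and $\mathcal E<\infty$. Let $R=t+T$ be large.
For $2\le s=R-|x|\le R/2$ we have $|x|^\rho\phi(t,x)\ge cs^{-b}$. Since
$2s_c+2b=1$, Lemma \ref{hardy} yields
\[
\|\phi(t)\|_{\dot H^{s_c}}^2\ge c\int_2^{R/2}s^{-2s_c-2b}\md s\ge c'\log t .
\]

\paragraph{Case II: the data of Theorem \ref{thmB}.}
In the same way, with $R=t$, \eqref{twosided} gives
\[
\|\phi(t)\|_{\dot H^{s_c}}^2\ge c\int_C^{t/C}\frac{\md s}{s\,\ell(s)^2}.
\]
For $p<p_s(n)$ the integral is comparable to $\log t$. For $n=2$ and $p=p_s(2)$
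it is comparable to $(\log t)^{1-\frac2{p-1}}=(\log t)^{s_c}$. \qed

\subsection{Some remarks}

\begin{remark}
The following cases of the conjecture are not decided here:
$n=2$ with $3<p\le p_1(2)$; $n=3$ with $p=p_s(3)$, where the last integral
converges; large data with $p_s(n)<p\le p_Y(n)$ for $n=2,3$; and $n\ge4$ with
$1+\frac4n<p\le p_Y(n)$. Wei and Yang also conjecture the uniform decay rate
$t^{-\rho}$ for $n=2,3$. Our examples do not contradict that part.
\end{remark}

\begin{remark}
The growth in \eqref{growth} comes from low frequencies, and it is compatible
with scattering in the energy norm. For $n=2$ and $p>2\sqrt5-1$, the solutions of
Theorem \ref{thmB} scatter in the energy norm by \cite{WY}. See Li and Shen
\cite{LS} for energy scattering of radial solutions when $n\ge3$.
\end{remark}

\begin{remark}
Self-similar solutions of semilinear wave equations were studied by Kavian and
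Weissler \cite{KW} and by Pecher \cite{P}, among others. The usual global
construction starts from data homogeneous of degree $-\frac2{p-1}$. Such data lie
outside the critical space and have $\mathcal E=\infty$. The point of Theorem
\ref{thmA} is that the data decay strictly faster. The picture resembles that for
the heat equation with absorption. There a very singular solution exists below
the Fujita exponent \cite{BPT}, and a logarithmic correction appears at that
exponent \cite{GmV}. The use of shooting in Section \ref{secA} is modelled on
this theory. The tail $(t-r)^{-\beta}$ created by the first iterate goes back to
John \cite{J}; see also \cite{SBCR}.
\end{remark}

\subsection{Sketch for the proofs of Theorems \ref{thmA} and \ref{thmB}}

Our arguments have parallels with two ideas from the work of He, Sun and Zhang \cite{HSZ} on small
solutions with scale-invariant damping. The first is to remove a decaying
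coefficient by a power change of the time variable, at the price of a degenerate
equation of Tricomi type. The second is to replace a power of the characteristic
weight $t^2-|x|^2$ by two different powers of its factors $t+|x|$ and $t-|x|$.
No estimate from \cite{HSZ} is needed.

The first idea, applied to the advanced time, gives one way to view Theorem \ref{thmA}. With $X=v^{-\beta}$ and
$m=\frac1\beta-1>0$, equation \eqref{null} reads
\[
\beta\,\p_u\p_X\Phi-X^m\Big(1-\frac uv\Big)^{-2}c_n\Phi
=\Big(1-\frac uv\Big)^{-1-\beta}F(\Phi).
\]
Without radial symmetry, $c_n$ is replaced by $c_n-\Delta_{S^{n-1}}$. This is a
generalized Tricomi equation in characteristic form, and null infinity is its
degenerate line $X=0$. Near that line, the Taylor coefficients of $\Phi$ in $X$
obey ordinary differential equations in $u$. They can therefore be steered by the
radiation field $\Phi|_{X=0}$.

A general self-similar solution also contains the term $v^{-b}=X^{b/\beta}$. This
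is an incoming wave of critical size, and it would force $\mathcal E=\infty$. We
show that for $1<b/\beta<2$ there is a profile, regular on the axis, in which this
fractional power is absent. We then cancel the terms $X$ and $X^2$ by choosing the
radiation field on a bounded interval. What remains decays fast enough to give
\eqref{datadecay}.

For Theorem \ref{thmB} our weights resemble those of the second idea. Lemma \ref{shell} computes the
wave produced by a source with an arbitrary index in $r$ and an arbitrary profile
in $u$. Applying it with two different indices, we find that
$\Phi\approx-\alpha(u)u^{-\beta}$, where $\alpha'\approx-\alpha^pu^{-p\beta}$.
When $p\beta\le1$, this equation forces the decay rate in \eqref{twosided}.

Section \ref{secBasic} contains the linear estimates. Theorems \ref{thmA} and
\ref{thmB} are proved in Sections \ref{secA} and \ref{secB}. The appendix contains
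the proof of the Hardy inequality.

\section{Basic Estimates}\label{secBasic}

\subsection{A Hardy inequality with characteristic weight}

The following inequality is of a standard type. It is proved in the appendix.

\begin{lemma}\label{hardy}
Let $0<s<\frac12$. There is $C=C(n,s)$ such that for all $R>0$,
\[
\int_{\R^n}\big||x|-R\big|^{-2s}|f(x)|^2\md x\le C\|f\|_{\dot H^s}^2 .
\]
\end{lemma}

\subsection{Inhomogeneous estimates with two indices}

For $n=2,3$, the forward fundamental solution of $\p_t^2-\Delta$ is
$E=\frac1{2\pi}\chi(t^2-|x|^2)\mathbf 1_{t>0}$. Here $\chi(s)=s_+^{-1/2}$ if
$n=2$, and $\chi=\delta$ if $n=3$. In both cases $\chi\ge0$, and $\chi$ is
homogeneous of degree $-\rho$.

\begin{lemma}\label{shell}
Let $0<\nu<\rho$. Let $G$ be a locally bounded function of $u$ that vanishes for
$u<1$. Then for $1\le u<v$,
\begin{equation}\label{shellf}
r^\rho\,E*\big(r^{-\rho-1-\nu}G(u)\big)
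=\int_1^u(u-u')^{-\nu}\,k_\nu\Big(\frac{u-u'}{v-u'}\Big)G(u')\md u' .
\end{equation}
The function $k_\nu\ge0$ is H\"older continuous of order $\nu$ on $[0,1]$, and
$k_\nu(0)>0$. The bounds are locally uniform in $\nu$.
\end{lemma}

\begin{proof}
Write a source point as $(t',x')=(2u'+r',r'\zeta)$ with $\zeta\in S^{n-1}$. Then
$\md t'\md x'=2r'^{2\rho}\md u'\md r'\md\zeta$. Only $u'<u$ contributes. Put
$\tilde u=u-u'$ and $\tilde v=v-u'$, and take $x=re_1$. Then
\[
(t-t')^2-|x-x'|^2=4\tilde u\tilde v-2r'y,\qquad
y=\tilde v(1-\zeta_1)+\tilde u(1+\zeta_1)\ge2\tilde u .
\]
When this quantity is nonnegative, $r'\le\tilde v$, and so $t'<t$. By homogeneity,
\[
\int_0^\infty\chi(4\tilde u\tilde v-2r'y)\,r'^{\rho-1-\nu}\md r'
=c\,(\tilde u\tilde v)^{-\nu}y^{\nu-\rho},
\]
where $0<c<\infty$ because $\nu<\rho$. Since $r=\tilde v-\tilde u$, we obtain
\eqref{shellf} with
\[
k_\nu(z)=c'(1-z)^\rho\int_{S^{n-1}}\big(1-\zeta_1+z(1+\zeta_1)\big)^{\nu-\rho}\md\zeta .
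\]
The integral is finite and positive at $z=0$ because $\nu>0$. Its derivative in
$z$ is bounded by
$C\int_0^\pi(\vartheta^2+z)^{\nu-\rho-1}\vartheta^{2\rho-1}\md\vartheta\le Cz^{\nu-1}$.
This gives the H\"older continuity.
\end{proof}

\section{The proof of Theorem \ref{thmA}}\label{secA}

Throughout this section \eqref{range} holds. Note that $p>2$, so $F\in C^2(\R)$.

\subsection{The profile near the light cone}

A radial function solves the equation in \eqref{NLW} for $r>0$ if and only if
\[
\phi_{uv}+\frac{\rho}{v-u}(\phi_u-\phi_v)+F(\phi)=0 .
\]
Insert $\phi=\lambda^{\frac1{p-1}}u^{-b}v^{-\rho}H(z)$ with $z=u/v\in(0,1)$, and
use \eqref{param} and \eqref{ident}. With $D=z\p_z$, the equation becomes
\[
D(D-b)H-z(D+\rho)(D+\rho-b)H=\lambda(1-z)z^\beta F(H).
\]
In divergence form this is
\begin{equation}\label{ode}
(PH')'=QH+\lambda z^{\beta-b-1}(1-z)^{2\rho}F(H),
\end{equation}
where
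\[
P(z)=z^{1-b}(1-z)^{2\rho},\qquad Q(z)=\rho(\rho-b)z^{-b}(1-z)^{2\rho-1}>0 .
\]
A term $z^b$ in $H$ corresponds to a constant term in $PH'$. We exclude it by
requiring $H(0)=1$ and
\begin{equation}\label{inteq}
P(z)H'(z)=-\frac{\lambda z^{\beta-b}}{b-\beta}
+\int_0^z\Big\{QH+\lambda y^{\beta-b-1}\big[(1-y)^{2\rho}F(H)-1\big]\Big\}\md y .
\end{equation}
Differentiating \eqref{inteq} gives \eqref{ode}.

\begin{lemma}\label{local}
Let $\lambda_0>0$. There is $z_0>0$ such that, for $0\le\lambda\le\lambda_0$,
equation \eqref{inteq} has a solution $H_\lambda=1+O(z^\beta)$ on $[0,z_0]$, which
is unique near $z=0$. It depends continuously on $\lambda$ in $C[0,z_0]$ and in
$C^1_{\rm loc}(0,z_0]$. For some $A_\lambda\in\R$,
\begin{equation}\label{exp}
H_\lambda'(z)=-\frac{\lambda}{b-\beta}z^{\beta-1}+A_\lambda z^{2\beta-1}+O(z^{\sigma-1}).
\end{equation}
\end{lemma}

\begin{proof}
Use the norm $\|H-1\|=\sup_{0<z\le z_0}z^{-\beta}|H-1|$. Suppose that
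$\|H-1\|\le K$, $z_0\le\frac12$ and $Kz_0^\beta\le\frac12$. Since $2\beta<1$, the
integrand in \eqref{inteq} is $O((1+K)y^{2\beta-b-1})$. It is integrable because
$b<2\beta$. Dividing by $P$ and integrating from $0$ defines a map
$H\mapsto\tilde H$ with
\[
\|\tilde H-1\|\le C+C(1+K)z_0^\beta,\qquad
\|\tilde H_1-\tilde H_2\|\le Cz_0^\beta\|H_1-H_2\|,
\]
where $C=C(\lambda_0)$. For $K=2C$ and small $z_0$ this map is a contraction,
uniformly in $\lambda$. This proves existence, uniqueness and continuous
dependence.

The same bound on the integrand shows that $H=1+cz^\beta+O(z^{2\beta})$ for some
$c$. The square bracket in \eqref{inteq} is then $pcy^\beta+O(y^{2\beta})$, while
$\int_0^zQH=O(z^{1-b})$. This gives \eqref{exp}.
\end{proof}

\subsection{A profile that is regular on the axis}

Continue $H_\lambda$ as a solution of \eqref{ode} to its maximal interval in $(0,1)$.

\begin{lemma}\label{shoot}
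There is $\lambda>0$ for which $H_\lambda$ exists on $(0,1)$, extends to a positive
nonincreasing function on $[0,1]$, and has bounded derivative near $z=1$.
\end{lemma}

\begin{proof}
Define
\begin{align*}
\mathcal S_-&=\{\lambda\ge0:\ H_\lambda\text{ has a zero in }(0,1)\},\\
\mathcal S_+&=\{\lambda\ge0:\ H_\lambda>0\text{ on }[0,z]\text{ and }
H_\lambda'(z)>0\text{ for some }z\in(0,1)\}.
\end{align*}
By \eqref{ode}, $PH'$ increases as long as $H>0$. Hence these sets are disjoint.
Zeros of $H_\lambda$ are simple by uniqueness for \eqref{ode}. So both sets are
open in $[0,\infty)$ by continuous dependence.

For $\lambda=0$ we have $PH'=\int_0^zQH>0$ near $z=0$. Thus $0\in\mathcal S_+$.

For $\lambda>0$, $H$ initially decreases, by \eqref{exp}. As long as $0<H\le1$,
the square bracket in \eqref{inteq} is nonpositive, and
$Q\le\rho(\rho-b)y^{-b}$. If $\lambda$ is large, it follows that
\[
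PH'\le-\frac{\lambda z^{\beta-b}}{b-\beta}+\frac{\rho(\rho-b)}{1-b}z^{1-b}
\le-\frac{\lambda z^{\beta-b}}{2(b-\beta)} .
\]
Since $P\le z^{1-b}$, we get $H\le1-\frac{\lambda z^\beta}{2\beta(b-\beta)}$ up to
the first zero of $H$. Thus all large $\lambda$ belong to $\mathcal S_-$.

By connectedness, some $\lambda>0$ belongs to neither set. For this $\lambda$ we
have $0<H\le1$ and $H'\le0$, so $H$ exists on $(0,1)$. The increasing function
$PH'$ has a limit $L\le0$ at $z=1$. Since $2\rho\ge1$, the function $1/P$ is not
integrable at $z=1$. If $L<0$, then $H$ would tend to $-\infty$. Hence $L=0$.
Integrating \eqref{ode} from $z$ to $1$ and using that $H$ is nonincreasing, we
find $|H'(z)|\le CH(z)$ for $z\ge\frac12$. So $H'$ is bounded there, and $H(1)>0$.
\end{proof}

Fix this $\lambda$. Put $\mu=\lambda^{\frac1{p-1}}$, $h=\mu H_\lambda$ and
$\phi_*=u^{-b}v^{-\rho}h(u/v)$. The function $\phi_*$ is locally Lipschitz in the
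open cone $\{|x|<t\}$, and it solves the equation for $r>0$. Cutting off the set
$r<\delta$ in the weak formulation causes an error $O(\delta^{n-1})$. Hence
$\phi_*$ is a weak solution in the whole open cone.

Let $\Phi_*=r^\rho\phi_*$, so that $\Phi_*(1,v)=(1-v^{-1})^\rho h(v^{-1})$. By
\eqref{exp}, there are real numbers $a_1,a_2$ such that, as $v\to\infty$,
\begin{equation}\label{trace}
\Phi_*(1,v)\to\mu,\qquad
\p_v\Phi_*(1,v)=-\beta a_1v^{-1-\beta}-2\beta a_2v^{-1-2\beta}+O(v^{-1-\sigma}).
\end{equation}

\subsection{Continuation to the exterior}

We keep $\Phi_*$ in the region $u\ge1$, and extend it to $u<1$ for large $v$.

\paragraph{Step 1: choice of the radiation field.}
We claim that there is $U\in C^\infty[-1,1]$, vanishing near $-1$ and with
$U(1)=\mu$, such that
\begin{equation}\label{moments}
U_1(1)=a_1,\qquad \int_{-1}^1F'(U)U_1\md u=2\beta a_2,\qquad
\text{where}\quad U_1(u)=\frac1\beta\int_{-1}^uF(U)\md u' .
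\end{equation}
Take $U=B_0+s_1B_1+s_2B_2$ with smooth functions $B_j$ chosen as follows. The
function $B_0$ is supported in $(\frac12,1]$, and $B_0(1)=\mu$. The function
$B_1\ge0$ is a nonzero bump in $(0,\frac12)$. The function $B_2$ is a positive
bump followed by its negative translate, with disjoint supports in $(-1,0)$.

Since $\int F(B_2)=0$, the restriction of $U_1$ to $[0,1]$ does not depend on
$s_2$. So the first condition can be met by the choice of $s_1$. The contribution
of $[-1,0]$ to the second integral is
\[
\frac{|s_2|^{2p-2}s_2}{\beta}\int_{-1}^0F'(B_2(u))\int_{-1}^uF(B_2)\md u'\md u .
\]
The double integral is positive, so this contribution takes every real value.
This proves the claim.

\paragraph{Step 2: the strip $-1\le u\le1$.}
For $v\ge V_0$ consider
\begin{equation}\label{strip}
\Phi(u,v)=U(u)-\mu+\Phi_*(1,v)-\int_v^\infty\!\!\int_u^1\cN(\Phi)(u',v')\md u'\md v' .
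\end{equation}
On a fixed ball of bounded continuous functions, the last term has size and
Lipschitz constant $O(V_0^{-\beta})$. So for large $V_0$ there is a bounded
solution. It is $C^1$, it equals $\Phi_*$ on $u=1$, and it satisfies
$\Phi=U+O(v^{-\beta})$ and
\begin{equation}\label{dv}
\p_v\Phi(u,v)=\p_v\Phi_*(1,v)+\int_u^1\cN(\Phi)(u',v)\md u' .
\end{equation}
In particular \eqref{null} holds.

Now $\cN(\Phi)=v^{-1-\beta}F(U)+O(v^{-1-2\beta})$. By \eqref{trace},
\eqref{moments} and \eqref{dv},
\[
\p_v\Phi=-\beta U_1v^{-1-\beta}+O(v^{-1-2\beta}),\qquad\text{so}\qquad
\Phi=U+U_1v^{-\beta}+O(v^{-2\beta}).
\]
Since $F\in C^2$, this improves the expansion of $\cN$ to
\[
\cN(\Phi)=v^{-1-\beta}F(U)+v^{-1-2\beta}F'(U)U_1+O(v^{-1-\sigma}).
\]
Insert this in \eqref{dv} at $u=-1$. By \eqref{moments}, both leading terms
cancel. Since $U(-1)=0$, there is $K$ with
\begin{equation}\label{edge}
|\Phi(-1,v)|+v|\p_v\Phi(-1,v)|\le Kv^{-\sigma},\qquad v\ge V_0 .
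\end{equation}

\paragraph{Step 3: the region $u\le-1$.}
For $v\ge V\ge V_0$ consider
\begin{equation}\label{ext}
\Phi(u,v)=\Phi(-1,v)-\int_v^\infty\!\!\int_u^{-1}\cN(\Phi)(u',v')\md u'\md v',
\end{equation}
in the ball $\sup v^\sigma|\Phi|\le4K$. We have
\begin{equation}\label{uint}
\int_{-\infty}^{-1}(v-u')^{-2}\md u'\le v^{-1},\qquad
\int_{-\infty}^{-1}(v-u')^{-1-\beta}\md u'\le\beta^{-1}v^{-\beta}.
\end{equation}
So the linear part of the integral operator has norm at most
$\frac1{4\sigma}<\frac12$. By \eqref{ident}, the nonlinear part has Lipschitz
constant at most
\[
CK^{p-1}V^{1-\beta-(p-1)\sigma}=CK^{p-1}V^{-(p-1)(\sigma-b)} ,
\]
which tends to $0$ as $V\to\infty$. Thus \eqref{ext} has a solution for large $V$.
Differentiate \eqref{ext}, and use \eqref{edge}, \eqref{uint} and
$\beta+p\sigma>1+\sigma$. This gives
\begin{equation}\label{extb}
|\Phi|+v\big(|\p_u\Phi|+|\p_v\Phi|\big)\le Cv^{-\sigma},\qquad u\le-1,\ v\ge V.
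\end{equation}

\paragraph{Step 4: conclusion.}
Let $T=V+1$. Every point with $t\ge T$ and $u\le1$ has $v\ge V$. So $\Phi_*$ and
the functions of Steps 2 and 3 together define $\phi=r^{-\rho}\Phi$ on
$[T,\infty)\times\R^n$. Both $\Phi$ and $\p_v\Phi$ are continuous across
$u=\pm1$. Therefore $\phi$ is a locally Lipschitz weak solution.

By \eqref{extb}, $(\phi,\p_t\phi)(t)$ satisfies the bound \eqref{datadecay},
locally uniformly for $t\ge T$. In particular it is locally bounded in
$H^1\times L^2$. Weak solutions in this class are unique, because
$F:H^1\to L^2$ is locally Lipschitz for our $n$ and $p$. So $\phi$ is the finite
energy solution with its own data at time $T$. Translating time by $T$ proves
Theorem \ref{thmA}. \qed

\section{The proof of Theorem \ref{thmB}}\label{secB}

In this section $p_1(n)<p\le p_s(n)$. The symbols $C$, $c$, $\lesssim$ and
$\approx$ refer to constants that depend only on $n$, unless a subscript
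indicates otherwise. We set
\[
\theta=\tfrac18,\qquad \omega=1-p\beta\ge0 .
\]
Uniformly in $p$, we have the strict inequalities $\theta<\beta$,
$\beta+\theta<\rho$, $\theta<\frac p2-1$ and $\beta+\frac\theta4<\frac12$. Also
$\omega\to0$ as $p\to p_s(n)$.

\subsection{Simplifications}

After a scaling and a time translation, we may assume that the data are supported
in $|x|\le1$ and are prescribed at $t=3$. These operations multiply $\fm$ by a
positive number and preserve the form of \eqref{twosided}. The solution is $C^2$
(see \cite{S}), and for $t\ge3$ it is supported in
\[
\Omega=\{t\ge3,\ u\ge1\}.
\]
Replacing $\phi$ by $-\phi$ if necessary, we assume $\fm>0$.

Let $\Psi=r^\rho\psi$. The standard decay of free waves in two and three
dimensions gives $|\Psi|\le C_{f,g}u^{-1/2}$ in $\Omega$. Absorbing a constant
into $\ve$, we assume $|\Psi|\le u^{-1/2}$. Then $\fm\lesssim1$.

If $v\ge2u$, the segment $\{(u',v):1\le u'\le u\}$ lies in $\Omega$, and
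$r\ge v/2$ on it. Integrating the linear equation along this segment gives
$|\p_v\Psi|\lesssim u^{1/2}v^{-2}$. Together with the trivial bound for $v\le2u$,
this yields
\begin{equation}\label{lin}
|\Psi_\infty(u)|\le u^{-1/2},\qquad |\Psi(u,v)-\Psi_\infty(u)|\lesssim v^{-1/2}
\quad\text{in }\Omega .
\end{equation}

Conservation of energy gives
\[
|\Phi(t,r)|\le\int_r^t r'^{\rho}|\p_r\phi(t,r')|\md r'\le C_{\ve,f,g}\,u^{1/2}.
\]
Integrating \eqref{null} along the same segments, we get
$\p_v\Phi=O(v^{-1-\beta})$ as $v\to\infty$, locally uniformly in $u$. So the
radiation field $U(u)=\lim_{v\to\infty}\Phi(u,v)$ exists and is continuous. Define
\begin{gather*}
N=\Phi-\ve\Psi,\qquad N_\infty=U-\ve\Psi_\infty,\qquad
\alpha(u)=\int_1^uF(U)\md u',\\
M(u)=\sup_{v:\,(u,v)\in\Omega}\Big(u^\beta|N(u,v)|+v^\beta|N(u,v)-N_\infty(u)|\Big).
\end{gather*}
The function $M$ is locally bounded. Finally, put
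\[
G(u)=\ve^pu^{-p/2}+M(u)^pu^{-p\beta},\qquad
J(u)=\int_1^u(u-u')^{-\beta-\theta}u'^{\theta}G(u')\md u' ,
\]
and $B(u)=|\alpha(u)|+u^\beta J(u)$. The function $B$ is continuous, and $B(1)=0$.

\subsection{Estimates for the nonlinear part}

\begin{lemma}\label{keylem}
With $c_0=k_\beta(0)>0$, we have for all $u\ge1$
\begin{align}
|N_\infty(u)+c_0\alpha(u)u^{-\beta}|&\lesssim J(u),\label{K1}\\
M(u)&\lesssim B(u)+u^{\beta-1}\int_1^uB(u')u'^{-\beta}\md u' .\label{K2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{lin} and $\beta<\frac12$, in $\Omega$ we have
\[
|\Phi|+|U|\lesssim\ve u^{-1/2}+Mu^{-\beta},\qquad
|\Phi-U|\lesssim(\ve u^{-1/2}+Mu^{-\beta})(u/v)^\beta .
\]
Consequently
\begin{equation}\label{frozen}
|F(U)|\lesssim G(u),\qquad
|F(\Phi)-F(U)|\lesssim G(u)(u/v)^\beta\le G(u)u^\theta r^{-\theta}.
\end{equation}
Extend $\Phi$ by zero to $t<3$. Then \eqref{frozen} remains true on
$\{u\ge1,\ t<3\}$, because $u/v\ge\frac12$ there.

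Duhamel's formula reads $N=-r^\rho E*(r^{-\rho-1-\beta}F(\Phi))$. Split
$F(\Phi)=F(U)+(F(\Phi)-F(U))$. Apply Lemma \ref{shell} to the first term with
$\nu=\beta$. For the second term, use \eqref{frozen}, the positivity of $E$, and
Lemma \ref{shell} with $\nu=\beta+\theta$. We obtain
\[
N(u,v)=-\int_1^u(u-u')^{-\beta}k_\beta\Big(\frac{u-u'}{v-u'}\Big)F(U(u'))\md u'+O(J(u)).
\]
We have $\big|\frac{u-u'}{v-u'}-\frac uv\big|\le\frac{u'}u$, and $k_\beta$ is
H\"older continuous of order $\beta>\theta$. Hence
\[
\Big|(u-u')^{-\beta}k_\beta\Big(\frac{u-u'}{v-u'}\Big)-u^{-\beta}k_\beta\Big(\frac uv\Big)\Big|
\lesssim(u-u')^{-\beta}\Big(\frac{u'}u\Big)^\theta\le(u-u')^{-\beta-\theta}u'^\theta .
\]
It follows that
\[
\big|N(u,v)+\alpha(u)u^{-\beta}k_\beta(u/v)\big|\lesssim J(u).
\]
Letting $v\to\infty$ gives \eqref{K1}. We also get $u^\beta|N|\lesssim B(u)$. This
bounds the first term in $M$, and the second term when $v\le2u$.

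For $v\ge2u$, equation \eqref{null} gives
\[
\p_vN(u,v)=-\int_1^u\big(c_nr^{-2}N+r^{-1-\beta}F(\Phi)\big)(u',v)\md u' .
\]
By \eqref{frozen},
$r^{-1-\beta}F(\Phi)=v^{-1-\beta}\big[F(U)+O(G(u')(u'/v)^\beta)\big]$. Moreover
\[
\int_1^uG(u')(u'/v)^\beta\md u'\le\int_1^uG(u')(u'/u)^\theta\md u'\le u^\beta J(u).
\]
Therefore
\[
|\p_vN(u,v)|\lesssim v^{-1-\beta}B(u)+v^{-2}\int_1^uB(u')u'^{-\beta}\md u' .
\]
Integrating from $v$ to $\infty$ completes the proof of \eqref{K2}.
\end{proof}

\subsection{The bootstrap argument}

Put $\alpha_0=\fm\ve^p$, $\Lambda=\omega+\ve^{p(p-1)}$ and
\[
a(u)=\Big(\alpha_0^{1-p}+\int_1^us^{-p\beta}\md s\Big)^{-\frac1{p-1}},\qquad
\bar a(u)=a(u)+\ve^pu^{-\theta/2}.
\]
Since $u^\omega=1+\omega\int_1^us^{-p\beta}\md s$, we have
\[
-(p-1)\frac{ua'}a=a^{p-1}u^\omega\le\max\{\alpha_0^{p-1},\omega\}\lesssim\Lambda .
\]
So for small $\Lambda$,
\begin{equation}\label{slow}
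u^{\theta/4}a(u)\ \text{ and }\ u^{\theta/2}\bar a(u)\ \text{ are nondecreasing},
\qquad \bar a^{p-1}u^\omega\lesssim\Lambda .
\end{equation}
In particular $a(u)\ge\fm\ve^pu^{-\theta/4}$.

We claim that
\begin{equation}\label{boot}
M(u)\le K\bar a(u)\quad(u\ge1),\qquad
K_0^{-1}a(u)\le\alpha(u)\le K_0a(u)\quad(u\ge R).
\end{equation}
The constants are chosen in the following order. First we fix $K_0\ge8$ and then
$K$, both depending only on $n$. Next we require $\Lambda$ to be smaller than a
constant depending only on $n$, which determines $p_2(n)$. Then we take $R$ large
depending on $\fm$, and finally $\ve$ small.

Suppose that \eqref{boot} holds for $u<u_*$. We improve it on $[1,u_*]$.

\paragraph{Step 1: the error term.}
By \eqref{slow}, for $u'<u\le u_*$,
\[
M(u')^pu'^{-p\beta}\lesssim K^p\Lambda\,\bar a(u)(u/u')^{\theta/2}u'^{-1}.
\]
Using also $\theta<\frac p2-1$ and $\beta+\theta<1$, we find
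\begin{equation}\label{Jb}
u^\beta J(u)\lesssim\ve^pu^{-\theta}+K^p\Lambda\,\bar a(u).
\end{equation}

\paragraph{Step 2: the range $u\le R$.}
Here $|N_\infty|\le M\lesssim K\ve^p$. By \eqref{lin} and the definition of $\fm$,
\[
|\alpha(u)-\alpha_0|\le C\ve^pu^{1-p/2}+C_{K,R}\,\ve^{2p-1}.
\]
For small $\ve$ we have $\int_1^Rs^{-p\beta}\md s\le\alpha_0^{1-p}$, so
$\frac12\alpha_0\le a\le\alpha_0$ on $[1,R]$. Hence $|\alpha|\lesssim\bar a$ in
this range. If $R$ is large, $\ve$ is small and $u_*\ge R$, we also get
\begin{equation}\label{alphaR}
\tfrac12\alpha_0\le\alpha(R)\le2\alpha_0 .
\end{equation}

\paragraph{Step 3: the bound for $M$.}
Assume $K^p\Lambda\le1$. By \eqref{boot}, \eqref{Jb} and Step 2, we have
$B\lesssim K_0\bar a$ on $[1,u_*]$. By \eqref{slow} and $\beta+\frac\theta2<1$, the
right side of \eqref{K2}, including its implicit constant, is at most
$C_1K_0\bar a$. We take $K=2C_1K_0$.

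\paragraph{Step 4: the bound for $\alpha$.}
Let $R\le u\le u_*$. Then
\[
\ve^pu^{-\theta/2}\le\fm^{-1}R^{-\theta/4}a(u).
\]
If $R$ is large and $\Lambda$ is small, it follows that $\bar a\le2a$. By
\eqref{K1}, \eqref{Jb} and the lower bound in \eqref{boot}, it also follows that
\begin{equation}\label{Ninf}
\tfrac12c_0\alpha(u)u^{-\beta}\le-N_\infty(u)\le\tfrac32c_0\alpha(u)u^{-\beta}.
\end{equation}
For $y>0$ and $w\in\R$ we have the elementary inequalities
\[
-Cy^p-C|w|^p\le F(w-y)\le-cy^p+C|w|^p .
\]
Apply them to $\alpha'=F(\ve\Psi_\infty+N_\infty)$. We obtain
\[
\alpha'=-q(u)\alpha^pu^{-p\beta}+e(u)\alpha,\qquad q\approx1,\qquad
|e(u)|\lesssim\frac{\ve^pu^{-p/2}}{\alpha(u)}\lesssim
\frac{K_0}{\fm}u^{\frac\theta4-\frac p2}.
\]
Take $R$ so large that $\int_R^{u_*}|e|\le1$. The function
$\tilde\alpha=\alpha\exp(-\int_R^ue)$ then satisfies $\tilde\alpha\approx\alpha$ and
$(\tilde\alpha^{1-p})'\approx u^{-p\beta}$. By \eqref{alphaR},
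\[
\alpha(u)^{1-p}\approx\alpha_0^{1-p}+\int_R^us^{-p\beta}\md s\approx a(u)^{1-p}.
\]
Thus $C_2^{-1}a\le\alpha\le C_2a$, where $C_2$ does not depend on $K_0$ or $K$. We
take $K_0=\max\{8,2C_2\}$.

\paragraph{Step 5: conclusion.}
The function $\alpha$ and the right side of \eqref{K2} are continuous, and the
latter vanishes at $u=1$. So \eqref{boot} holds near $u=1$. Steps 2--4 show that it
extends past every finite $u_*$. This proves \eqref{boot}, and \eqref{Ninf} holds
for all $u\ge R$.

Now write
\[
\Phi=N_\infty+(N-N_\infty)+\ve\Psi .
\]
For $u\ge R$ we have $-N_\infty\approx a(u)u^{-\beta}$ and
$|N-N_\infty|\le2Ka(u)v^{-\beta}$. Since $\beta+\frac\theta4<\frac12$, we also have
$\ve|\Psi|\le\ve u^{-1/2}=o(a(u)u^{-\beta})$ as $u\to\infty$. Therefore
\[
-\Phi(u,v)\approx a(u)u^{-\beta}\qquad\text{when $u$ and $v/u$ are large enough.}
\]
If $p<p_s(n)$, then by \eqref{ident} $a(u)\sim c_p\,u^{\beta-b}$ as $u\to\infty$,
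with $c_p>0$. If $p=p_s(n)$, then $b=\beta$ and
$a(u)\sim(\log u)^{-\frac1{p-1}}$. Since $r\approx t$ in this region,
\eqref{twosided} follows. \qed

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{hardy}]
Let $S_\delta=\{x:\big||x|-R\big|\le\delta\}$. Every ball of radius $L$ meets
$S_\delta$ in a set of measure at most $C\delta L^{n-1}$, uniformly in $R$.

Let $f_k$ be the Littlewood--Paley piece of $f$ at frequency $2^k$. Write
$f_k=\varphi_k*f_k$, where $\varphi_k=2^{kn}\varphi(2^k\cdot)$ for a fixed Schwartz
function $\varphi$. By the Cauchy--Schwarz inequality,
$|f_k|^2\le C|\varphi_k|*|f_k|^2$. The measure bound gives
\[
\sup_y\int_{S_\delta}|\varphi_k(x-y)|\md x\le C\min\{1,2^k\delta\}.
\]
Taking $\delta=2^{-j}$, we obtain
\[
2^{js}\|f\|_{L^2(S_{2^{-j}})}\le C\sum_{k\in\mathbb Z}
2^{-(k-j)s}\min\{1,2^{(k-j)/2}\}\;2^{ks}\|f_k\|_{L^2}.
\]
Since $0<s<\frac12$, the kernel is summable in $k-j$. Squaring, summing over
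$j\in\mathbb Z$ and using Young's inequality proves the lemma.
\end{proof}

\end{document}
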